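\documentclass[pra,aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\w}{\omega_\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hi}{\mathcal{H}^{-1}}
\newcommand{\Sb}{\bar{\Sigma}}

\begin{document}
\title{Excitations of the infinite dipolar droplet in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the low-energy Bogoliubov spectrum of an infinitely long dipolar quantum droplet in closed form, for droplets that are wide compared with the healing length. The result covers all angular momenta and all transverse bands at low energy, in free space or in a weak trap, with a proven error bound that is uniform down to zero axial momentum. Each angular momentum has one surface band and a ladder of compressional bands. From this solution we derive the weights of the dynamic structure factor, the range and growth rate of the long-wavelength instability, and the confinement needed to remove it. We also show that at any linear density the instability involves at most one band and a single interval of axial momentum.
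\end{abstract}
\maketitle

\section{Introduction}

Gases of dysprosium and erbium atoms form quantum droplets when the dipole-dipole interaction (DDI) is stronger than the contact repulsion \cite{Ferrier2016,Schmitt2016,Chomaz2016}. Quantum fluctuations halt the collapse \cite{Lima2011,Petrov2015,Wachtler2016,Bisset2016}, and the DDI draws the droplet out along the polarization axis. A large droplet is therefore a long liquid thread that guides its own collective modes \cite{Baillie2017}.

Pal, Baillie and Blakie \cite{Pal2022} modeled this thread as an infinite droplet and showed that its Bogoliubov-de Gennes (BdG) bands reproduce those of a finite droplet. Their calculations revealed an instability below a wave vector $k^*$, which confinement can remove. They also found the ``anti-roton'' effect of Ref.~\cite{Pal2020}, in which the lowest band stiffens and loses weight to higher bands. This effect has since been observed \cite{Houwman2023}. The bands, the weights and $k^*$ were all obtained numerically. The analytic approximation used in Refs.~\cite{Pal2022,Houwman2023} is a Gaussian ansatz, which describes only the lowest axisymmetric band and deteriorates as the droplet develops a flat top. More recently, a theorem of Ricaud \cite{Ricaud2026} has settled a conjecture of Lewin and Rota Nodari \cite{Lewin2020}. It implies that the axial compressibility is negative for every free-space infinite droplet, but it does not give the spectrum.

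Here we solve the BdG problem in the flat-top regime. Our main result is that the bands are given by Eqs.~(\ref{surf}) and (\ref{bulk}), with the error bound (\ref{main}). There are no adjustable parameters, and no ansatz is made for the droplet or its modes. The bound is strong enough to determine $k^*$ to relative order $1/R$, where $R$ is the droplet radius in healing lengths. We also find the anti-roton weights explicitly, and show that the number of bound axisymmetric bands diverges with $R$.

Parts of the limiting theory have classical precedents. The surface band has the form known for an incompressible jet \cite{Rayleigh1879}, with the stabilizing term of a magnetic fluid in an axial field \cite{Rosensweig1985,Korovin2020}. The same Bessel factor occurs for surface plasmons on a cylinder \cite{Ashley1974}. Liquid-drop models have been used for compressible jets \cite{Miyamoto2011} and for the modes of nondipolar droplets \cite{Petrov2015,Mitsuhashi2026,Alotaibi2026}. The capillary instability of nondipolar quantum filaments, and its suppression by a trap, have been studied numerically \cite{Ancilotto2023,Ancilotto2025}. Our contribution is the solution of the compressible dipolar problem and the proof that it controls the BdG spectrum.

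\section{Formalism}

\subsection{EGPE theory}

We use the extended Gross-Pitaevskii equation (EGPE) of Ref.~\cite{Pal2022}, for atoms of mass $M$ polarized along $z$ in a transverse trap of frequency $\w\ge0$. The quantum fluctuation term is $\gamma_{\rm QF}|\psi|^3$, and the interaction in momentum space is $g_s-g_{dd}+3g_{dd}k_z^2/|\mathbf{k}|^2$, with $\epsilon_{dd}=g_{dd}/g_s>1$. We measure density, energy and length in units of
\begin{equation}
n_0=\left[\frac{5(g_{dd}-g_s)}{6\gamma_{\rm QF}}\right]^2,\qquad Mc_0^2=\frac{(g_{dd}-g_s)n_0}{4},\qquad \xi=\frac{\hbar}{Mc_0},
\end{equation}
and time in units of $\xi/c_0$. The EGPE is then
\begin{equation}
i\partial_t\psi=\left[-\tfrac12\nabla^2+\tfrac12\w^2\rho^2-4|\psi|^2+\tfrac{10}{3}|\psi|^3+\alpha\mathcal{P}|\psi|^2\right]\psi,\qquad \alpha=\frac{12\epsilon_{dd}}{\epsilon_{dd}-1},
\end{equation}
where $\rho$ is the distance from the axis and $\mathcal{P}$ multiplies by $k_z^2/|\mathbf{k}|^2$ in momentum space.

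For radial functions we write $\langle f,g\rangle=\int_0^\infty fg\,\rho\,d\rho$ and $\|f\|^2=\langle f,f\rangle$. An integral with no differential is taken with the measure $\rho\,d\rho$. We also set $\D_m=-\partial_\rho^2-\rho^{-1}\partial_\rho+m^2/\rho^2$.

\subsection{Infinite droplet state}

The infinite droplet is $\psi=e^{-i\mu t}u(\rho)$, where $u$ minimizes
\begin{equation}
\mathcal{E}=\int d^2\rho\left[\tfrac12|\nabla u|^2+\tfrac12\w^2\rho^2u^2+W(u)\right],\qquad W(u)=\tfrac23u^2(1-u)^2(1+2u),
\end{equation}
at fixed linear density $n=\int d^2\rho\,u^2$. We have added the constant $2n/3$ to the energy. A minimizer exists for all $n$ in a trap, and above a threshold in free space (see \cite{Lewin2020}). By rearrangement it can be taken positive, radial and decreasing. Define
\begin{equation}
\eps=\mu+\tfrac23,\qquad W_\eps=W-\eps u^2,\qquad w=-u',\qquad v=W_\eps''(u)+\w^2\rho^2 .
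\end{equation}
The stationary equation and its derivative read
\begin{equation}
\D_0u+W_\eps'(u)+\w^2\rho^2u=0,\qquad (\D_1+v)w=2\w^2\rho u,\label{stat}
\end{equation}
and the strong maximum principle gives $w>0$ for $\rho>0$.

We consider wide droplets in weak traps,
\begin{equation}
R=\sqrt{n/\pi}\gg1,\qquad \w^2R^3\le A,\label{regime}
\end{equation}
where $A$ is any fixed number. Unless stated otherwise, the positive constants $c$ and $C$, and those implied by $O$ and $\lesssim$, depend only on $A$. In the derivations it is convenient to redefine $R$ by $u(R)=9/10$. We will see that this shifts $R$ by $O(1)$.

The surface layer is described by the weight
\begin{equation}
p=e^{-(R-\rho)/2}\quad(\rho<R),\qquad p=u^2\quad(\rho>R).
\end{equation}
We need the following properties of the profile:
\begin{gather}
c(1+\w\rho)u\le w\le C(1+\w\rho)u\qquad(\rho\ge R),\label{out}\\
v\ge1,\qquad w\lesssim\min(1,\rho)\,p+\w^2\rho,\qquad |u-1|+|v-4|\lesssim p+R^{-1}\qquad(\rho<R),\label{in}\\
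n=\pi R^2+O(R),\qquad \int_0^\infty w^2d\rho=\sigma+O(R^{-1}),\qquad \eps=\frac{\sigma}{R}+\frac{\w^2R^2}{2}+O(R^{-2}).\label{moments}
\end{gather}
Here $\sigma$ is the surface tension, given by the same integral as for a mixture \cite{Petrov2015},
\begin{equation}
\sigma=\int_0^1\sqrt{2W(u)}\,du=\frac{6+2\sqrt3}{35}\approx0.2704 .
\end{equation}

To derive these, first use a disk of unit amplitude with an edge of unit width as a trial state. This gives $\mathcal{E}\lesssim\sqrt n$. Stationarity of $\mathcal{E}-\eps n$ under dilations gives $\eps n=\int d^2\rho\,(W+\w^2\rho^2u^2)\le2\mathcal{E}$, so $0<\eps\lesssim n^{-1/2}$. Multiplying the stationary equation by $u'$ and integrating, we obtain
\begin{equation}
\tfrac12w^2=W_\eps(u)+\tfrac12\w^2\rho^2u^2+\int_\rho^\infty\left(\frac{w^2}{r}+\w^2ru^2\right)dr.\label{first}
\end{equation}
At $\rho=0$ this requires $W_\eps(u)<0$. Hence $u(0)=1+O(\sqrt\eps)$, and a radius with $u=9/10$ exists. Beyond it $W_\eps\ge cu^2$, which gives the lower bound in (\ref{out}) and the exponential decay of $u$. Thus $n$ is comparable to $R^2$, and $\eps+\w^2R^2\lesssim1/R$. The ratio $y=w/u$ obeys $y'=y^2-y/\rho-W_\eps'(u)/u-\w^2\rho^2$. If $y>C(1+\w\rho)$ at some $\rho\ge R$, with $C$ large, then $y'\ge y^2/2$ from there on and $y$ diverges at a finite radius. This is impossible, so the upper bound in (\ref{out}) holds.

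For $u\ge9/10$ we have $W''\ge4/3$, so $v\ge1$ inside the droplet. The maximum principle applied to (\ref{stat}) then gives
\begin{equation}
w\le w(R)\,I_1(\rho)/I_1(R)+2u(0)\w^2\rho ,
\end{equation}
which implies the bound on $w$ in (\ref{in}). It follows that $W_\eps'(u(0))=-2w'(0)=O(R^{-3})$, and therefore $u(0)=1+O(1/R)$. Integrating $w$ gives the rest of (\ref{in}) and the estimate for $n$.

For $\rho>R$, Eqs.~(\ref{out}) and (\ref{first}) give $|w-\sqrt{2W(u)}|\lesssim u(1+\rho-R)^2/R$. For $\rho<R$, put $d=u(0)-u=\int_0^\rho w\,dr$ and subtract from (\ref{first}) its value at the origin:
\begin{equation}
\tfrac12w^2=W_\eps(u)-W_\eps(u(0))-\int_0^\rho\left(\frac wr+\w^2r^2u\right)w\,dr=W(1-d)+O(d/R).
\end{equation}
Since $W(1-d)\ge cd^2$ in this range, $w=\sqrt{2W(1-d)}+O(1/R)$. Inserting both estimates in $\int w^2d\rho=\int w\,du$ gives the second part of (\ref{moments}). The third part is Eq.~(\ref{first}) at $\rho=0$.

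We will also use Hardy's inequality. Suppose a weight $\varpi>0$ satisfies $\int_0^\rho\varpi\,dr\le C\varpi(\rho)$ on $(0,R)$, or $\int_\rho^\infty\varpi\,dr\le C\varpi(\rho)$ on $(R,\infty)$. Integration by parts and the Cauchy-Schwarz inequality then give, on that interval,
\begin{equation}
\int\varpi g^2\,d\rho\le4C^2\int\varpi g'^2\,d\rho\qquad\text{if }g(R)=0.\label{hardy}
\end{equation}
By (\ref{out}), this applies to $\varpi=\rho p$ on both intervals and to $\varpi=\rho w^2$ on $(R,\infty)$.

\subsection{Excitations of the infinite droplet}

The spectrum is even in the axial and angular momenta, so we take $k=|k_z|>0$ and $m\ge0$. In terms of the difference $a$ and sum $\tilde a$ of the two Bogoliubov amplitudes, the BdG equations are $L_+a=E\tilde a$ and $L_-\tilde a=Ea$, with
\begin{align}
2L_-&=\D_m+k^2+W_\eps'(u)/u+\w^2\rho^2,\\
2L_+&=\D_m+k^2+v+4\alpha k^2u(\D_m+k^2)^{-1}u .
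\end{align}
The density fluctuation is $\eta=2ua$. Let $D\phi=(\phi',\sqrt{k^2+m^2/\rho^2}\,\phi)$. By Eq.~(\ref{stat}), $2\langle u\phi,L_-u\phi\rangle=\int u^2|D\phi|^2$, so $L_-\ge k^2/2$. The values of $E^2$ are therefore real, and they are the stationary values of $V/T$, where
\begin{align}
V&=2\langle a,L_+a\rangle=Q_m[a]+k^2\|a\|^2+\alpha k^2G, & Q_m[a]&=\int\left[a'^2+\left(\frac{m^2}{\rho^2}+v\right)a^2\right],\label{V}\\
T&=2\langle a,L_-^{-1}a\rangle=\sup_\phi\Big\{2\langle\eta,\phi\rangle-\int u^2|D\phi|^2\Big\}, & G&=\sup_\phi\Big\{2\langle\eta,\phi\rangle-\int|D\phi|^2\Big\}.\label{TG}
\end{align}
We denote the min-max values of $V/T$ by $E_{km0}^2\le E_{km1}^2\le\dots$. In a trap the spectrum is discrete. In free space the terms containing $u$ are relatively compact, so the continuum begins at $E=-\mu+k^2/2$ and all min-max values below it are eigenvalues.

The local energy $Q_m$ has two positivity properties. First, Eq.~(\ref{stat}) gives
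\begin{equation}
Q_1[a]=\int w^2\left[(a/w)'\right]^2+2\w^2\int\frac{\rho u}{w}a^2\ge0,\label{Q1}
\end{equation}
at any linear density. Second, in the regime (\ref{regime}) and for every $m$,
\begin{equation}
Q_m[b]\ge c\left(\|b\|^2+\|b'\|^2\right)\qquad\text{if }b(R)=0.\label{coer}
\end{equation}
For the part of $b$ inside $R$ this follows from $v\ge1$. For the part outside, Eqs.~(\ref{Q1}) and (\ref{hardy}) give $Q_m[b]\ge(c-R^{-2})\|b\|^2$, and we combine this with $Q_m[b]\ge\|b'\|^2-C\|b\|^2$.

\subsection{Sharp-surface theory}\label{Sec:sharp}

We now introduce a model in which the droplet is a uniform cylinder. A fluctuation consists of a bulk density $f$ on $(0,R)$ and a displacement $\zeta$ of the surface, so that
\begin{equation}
\langle\eta_\sharp,\phi\rangle=\langle f,\phi\rangle+R\zeta\phi(R).
\end{equation}
We define $T_\sharp$ and $G_\sharp$ by Eq.~(\ref{TG}), replacing $\eta$ by $\eta_\sharp$ and $u^2$ by the indicator function of $\rho<R$. The potential energy is
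\begin{equation}
V_\sharp=\|f\|^2+R\Sigma\zeta^2+\alpha k^2G_\sharp,\qquad \Sigma=\sigma\left(k^2+\frac{m^2-1}{R^2}\right)+\w^2R .
\end{equation}
We write $\Sb$ for $\Sigma$ with $m^2-1$ replaced by $|m^2-1|$.

Let $x=kR$ and $h=I_m(k\rho)/I_m(x)$, and let $\mathcal{H}$ be $\D_m+k^2$ on $(0,R)$ with a Dirichlet condition at $R$. Any $\phi$ is the sum of a function that vanishes at $R$ and $\phi(R)$ times $h$, where $h$ is continued as $K_m(k\rho)/K_m(x)$ for $\rho>R$. The two parts are orthogonal in the gradient energy on each side of the surface. Maximizing over them separately gives
\begin{equation}
T_\sharp=\langle f,\Hi f\rangle+\frac{s^2}{\Lambda},\qquad G_\sharp=\langle f,\Hi f\rangle+\Gamma s^2,\qquad s=\langle f,h\rangle+R\zeta,\label{diag}
\end{equation}
where
\begin{equation}
\Lambda=\int_0^R|Dh|^2=\frac{xI_m'(x)}{I_m(x)},\qquad \Gamma=\Big(\int_0^\infty|Dh|^2\Big)^{-1}=I_m(x)K_m(x).
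\end{equation}
Thus the DDI does not couple $f$ to $s$, however strong it is. The only coupling comes from the surface energy. If we replace $R\Sigma\zeta^2$ by $\Sigma s^2/R$, the eigenvalues of $V_\sharp/T_\sharp$ are
\begin{align}
\Omega_{m0}^2&=\frac{xI_m'(x)}{I_m(x)}\left[\frac{\sigma(m^2-1+x^2)}{R^3}+\w^2+\alpha k^2I_m(x)K_m(x)\right],\label{surf}\\
\Omega_{mj}^2&=(1+\alpha)k^2+\frac{\beta_{mj}^2}{R^2},\qquad j=1,2,\dots,\label{bulk}
\end{align}
where $\beta_{mj}$ is the $j$th positive zero of $J_m$. The first is a surface mode with $f=0$. The others are compressional modes with $s=0$ and $f\propto J_m(\beta_{mj}\rho/R)$. We write $\bar\Omega_{m0}^2$ for (\ref{surf}) with $m^2-1$ replaced by $|m^2-1|$.

With $q=(1+m+x)/R$ we have the bounds
\begin{equation}
\Sb\lesssim q^2,\qquad \Lambda\le Rq,\qquad \int_0^Rh^2\lesssim\frac Rq,\qquad \Lambda\Gamma\le\tfrac12,\qquad cq^2\le k^2+\frac{\beta_{mj}^2}{R^2}\lesssim\Big(q+\frac jR\Big)^2.\label{bessel}
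\end{equation}
The first follows from (\ref{regime}), and the last is standard for Bessel zeros. For the others, note that $\Lambda$ and $1/\Gamma$ are the minima of $\int[\phi'^2+(x^2+m^2/t^2)\phi^2]\,t\,dt$ with $\phi(1)=1$, on $(0,1)$ and $(0,\infty)$ respectively. The trial function $t^{Rq}$ gives $\Lambda\le Rq$. The bound on $h$ follows from $(k^2+m^2/R^2)\int_0^Rh^2\le\Lambda$ and $h\le1$. Since $\Gamma$ decreases with $x$, the Wronskian gives $\Lambda\Gamma=(1+x\Gamma')/2\le1/2$.

The same minimum principle shows that $\Lambda$ and $\Gamma$ change by factors $1+O(1/R)$ when $R$ is shifted by $O(1)$. So does each term of (\ref{surf}) and (\ref{bulk}), and the two definitions of $R$ are equivalent to the accuracy we need.

Finally, substituting $R\zeta=s-\langle f,h\rangle$ and using (\ref{bessel}), we bound the coupling by
\begin{equation}
\left|R\Sigma\zeta^2-\frac{\Sigma s^2}{R}\right|\le\tau\frac{\Sb s^2}{R}+\frac{Cq}{\tau}\|f\|^2,\qquad 0<\tau\le1.\label{couple}
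\end{equation}
This also holds with $\Sb$ in place of $\Sigma$.

\subsection{Accuracy of the sharp-surface theory}\label{Sec:accuracy}

We next construct a linear map $a\mapsto(f,\zeta)$ that nearly preserves $V$ and $T$. The separation of a surface displacement from a stiff remainder is a standard idea for diffuse interfaces \cite{Chen1994}. Throughout, $\delta$ is a small number with $\delta\ge q+\sqrt\alpha\,k$.

\emph{Surface displacement.} Let $w_0$ minimize $Q_1$ subject to $w_0(R)=w(R)$. It exists by (\ref{coer}) and solves $(\D_1+v)w_0=0$ on each side of $R$. The maximum principle gives $0\le w_0\le w$, and $w_0\lesssim\min(1,\rho)p$ for $\rho<R$. In free space $w_0=w$. In general Eq.~(\ref{stat}) gives
\begin{equation}
Q_1[w]=\w^2n/\pi,\qquad Q_1[w]-Q_1[w_0]=Q_1[w-w_0]=2\w^2\langle\rho u,w-w_0\rangle .
\end{equation}
Since $\|\rho u\|\lesssim R^2$, Eq.~(\ref{coer}) yields $\|w-w_0\|\lesssim\w^2R^2\lesssim1/R$. Together with (\ref{out})--(\ref{moments}) this gives, each with relative error $O(1/R)$,
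\begin{equation}
Q_1[w_0]\simeq\w^2R^2,\qquad \|w_0\|^2\simeq\sigma R,\qquad \|w_0/\rho\|^2\simeq\sigma/R,\qquad \langle2u,w_0\rangle\simeq R.\label{w0}
\end{equation}

\emph{Local energy.} Write $a=\zeta_0w_0+b$ with $b(R)=0$, and put $B=Q_m[b]+k^2\|b\|^2$. With $\nu=k^2+(m^2-1)/\rho^2$, integration by parts gives
\begin{equation}
Q_m[a]+k^2\|a\|^2=B+\zeta_0^2\big(Q_1[w_0]+\langle w_0,\nu w_0\rangle\big)+2\zeta_0\langle b,\nu w_0\rangle .
\end{equation}
By (\ref{w0}), the bracket equals $R\Sigma+O(\Sb)$. The localization of $w_0$ and Eq.~(\ref{coer}) give $|\langle b,\nu w_0\rangle|\lesssim\Sb\sqrt{RB}$, where near the origin we use $\int_0^1|b|\,d\rho\lesssim\|b\|+\|b'\|$. Since $\Sb\lesssim\delta^2$,
\begin{equation}
Q_m[a]+k^2\|a\|^2=B+R\Sigma\zeta_0^2+O(\delta)\big(B+R\Sb\zeta_0^2\big).\label{local}
\end{equation}

\emph{The map.} For $\rho<R$ let $\theta=(1+C_1p)^{-1/2}$. By (\ref{in}) we can fix $C_1$ so that $4u^2\theta^2\le(1+C/R)v$. We define
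\begin{equation}
f=2u\theta b\quad(\rho<R),\qquad R\zeta=\langle\eta-f,1\rangle .
\end{equation}
Then $\langle\eta_\sharp,1\rangle=\langle\eta,1\rangle$ exactly, and
\begin{equation}
\|f\|^2\le(1+C/R)B.\label{fB}
\end{equation}
The remainder $g=\eta-f$ equals $2u\zeta_0w_0$ plus $2u(1-\theta)b$ inside, and $2u\zeta_0w_0$ plus $2ub$ outside. Using $1-\theta\lesssim p$, we find
\begin{equation}
\int g^2/p\lesssim R\zeta_0^2+B,\qquad \zeta=[1+O(1/R)]\,\zeta_0+O\big(\sqrt{B/R}\big).
\end{equation}
We may therefore replace $\zeta_0$ by $\zeta$ in (\ref{local}). Also $\langle\eta-\eta_\sharp,\phi\rangle=\langle g,\phi-\phi(R)\rangle$, so the Cauchy-Schwarz and Hardy inequalities give
\begin{equation}
\langle\eta-\eta_\sharp,\phi\rangle^2\lesssim(R\zeta^2+B)\int p\,\phi'^2.\label{defect}
\end{equation}

\emph{Kinetic and dipolar energies.} Let $Y$ stand for either $T$ or $G$. Let $\kappa$ and $\kappa_\sharp$ be the weights that multiply $|D\phi|^2$ in $Y$ and $Y_\sharp$. In both cases
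\begin{equation}
|\kappa-\kappa_\sharp|\lesssim p+\kappa_\sharp/R\lesssim\kappa.\label{weights}
\end{equation}
Let $\phi_\sharp$ be the maximizer for $Y_\sharp$, continued as a constant for $\rho>R$ when $Y=T$. Then $Y_\sharp=\int\kappa_\sharp|D\phi_\sharp|^2$, and $\zeta$ is the drop in $\kappa_\sharp\phi_\sharp'$ across $R$. Away from the surface $\phi_\sharp$ solves $(\D_m+k^2)\phi_\sharp=f$ wherever $\kappa_\sharp=1$. Hence $|\phi_\sharp''|\lesssim\delta|D\phi_\sharp|+|f|$ there, provided $\rho\ge R/4$.

On an interval of length $1/(4\delta)\le R/4$, any function obeys $\sup F^2\lesssim\delta\int F^2d\rho+\delta^{-1}\int F'^2d\rho$. We apply this to $\phi_\sharp$ and $\phi_\sharp'$ on intervals that do not cross $R$. With (\ref{fB}) we obtain
\begin{equation}
\rho|D\phi_\sharp|^2\lesssim Z\equiv\delta Y_\sharp+B/\delta
\end{equation}
for $R/2\le\rho\le R$, and also for all $\rho\ge R$ when $Y=G$. The weight $p$ is exponentially localized at $R$, and $p\le e^{-R/4}\lesssim\delta$ for $\rho<R/2$. It follows that
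\begin{equation}
R\zeta^2+B+\int(p+\kappa_\sharp/R)|D\phi_\sharp|^2\lesssim Z.\label{layer}
\end{equation}

Now put $\phi=\phi_\sharp+\varphi$ in Eq.~(\ref{TG}) and use $\langle\eta_\sharp,\varphi\rangle=\int\kappa_\sharp D\phi_\sharp\cdot D\varphi$. This gives the identity
\begin{gather}
Y=Y_\sharp+2\langle\eta-\eta_\sharp,\phi_\sharp\rangle-\int(\kappa-\kappa_\sharp)|D\phi_\sharp|^2+\sup_\varphi\Big\{2\ell(\varphi)-\int\kappa|D\varphi|^2\Big\},\\
\ell(\varphi)=\langle\eta-\eta_\sharp,\varphi\rangle-\int(\kappa-\kappa_\sharp)D\phi_\sharp\cdot D\varphi .
\end{gather}
By (\ref{defect}), (\ref{weights}) and (\ref{layer}), the second and third terms are $O(Z)$, and $\ell(\varphi)^2\lesssim Z\int\kappa|D\varphi|^2$. The supremum is thus also $O(Z)$, and we conclude that
\begin{equation}
T=T_\sharp+O(\delta T_\sharp+B/\delta),\qquad G=G_\sharp+O(\delta G_\sharp+B/\delta).\label{TGest}
\end{equation}
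The terms $B/\delta$ will only appear multiplied by quantities of order $\delta^2$. For $|\lambda|\lesssim\delta^2$, Eqs.~(\ref{local}) and (\ref{TGest}) combine to give
\begin{equation}
V-\lambda T=B+R\Sigma\zeta^2+\alpha k^2G_\sharp-\lambda T_\sharp+O(\delta)\big(B+R\Sb\zeta^2+\alpha k^2G_\sharp+|\lambda|T_\sharp\big).\label{master}
\end{equation}

\emph{Trial states.} Suppose $j/R\le\delta$, and let $f$ lie in the span of the first $j$ eigenfunctions of $\mathcal{H}$. Then $f(R)=0$ and $\int|Df|^2\lesssim\delta^2\|f\|^2$. Take $b=f/(2u\theta)$ inside and $b=0$ outside. The function $2u\theta$ is bounded below, and its derivative is $O(p+1/R)$. Moreover $v/(2u\theta)^2=1+O(p+1/R)$, and $\int pf^2\lesssim\|f'\|^2$ by (\ref{hardy}). Therefore
\begin{equation}
B=[1+O(\delta)]\,\|f\|^2.\label{trial}
\end{equation}
Adding a multiple of $w_0$ produces any desired value of $s$. These states form a space of dimension $j+1$.

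\section{Results}

\subsection{Excitation spectrum}

Our main result is the following. \emph{For each $A$ there are constants $\delta_0$ and $C$, depending only on $A$, such that if $R=\sqrt{n/\pi}$, $\w^2R^3\le A$, $k>0$ and}
\begin{equation}
\delta\equiv\frac{1+m+j}{R}+(1+\sqrt\alpha)\,k\le\delta_0,
\end{equation}
\emph{then the BdG energies satisfy}
\begin{equation}
\big|E_{km0}^2-\Omega_{m0}^2\big|\le C\delta\,\bar\Omega_{m0}^2\quad(j=0),\qquad \big|E_{kmj}^2-\Omega_{mj}^2\big|\le C\delta\,\Omega_{mj}^2\quad(j\ge1),\label{main}
\end{equation}
\emph{with $\Omega_{m0}$ and $\Omega_{mj}$ given by Eqs.~(\ref{surf}) and (\ref{bulk}).} In particular $\delta=O(1/R)$ for any given band when $\alpha$ and $kR$ are bounded.

To prove this, we insert (\ref{diag}) and (\ref{couple}) in (\ref{master}), and use either (\ref{fB}) or (\ref{trial}). For $\delta\le\tau\le1$ the result is
\begin{align}
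V-\lambda T\gtrless{}&\Big(1\mp\frac{C\delta}{\tau}\Big)\|f\|^2+\big[(1\mp C\delta)\alpha k^2-\lambda\mp C\delta|\lambda|\big]\langle f,\Hi f\rangle\nonumber\\
&+\frac{s^2}{\Lambda}\Big[\Omega_{m0}^2-\lambda\mp C\Big(\frac{\tau\Lambda\Sb}{R}+\delta\alpha k^2\Lambda\Gamma+\delta|\lambda|\Big)\Big].\label{sandwich}
\end{align}
The inequalities are not strict. The upper signs hold for every $a$, and the lower signs hold for the trial states. By (\ref{bessel}),
\begin{equation}
\Lambda\Sb/R\lesssim q^3,\qquad \bar\Omega_{m0}^2\le Cq^3+\tfrac12\alpha k^2,\qquad \mathcal{H}\ge cq^2,\label{gap}
\end{equation}
and all the values of $\lambda$ used below are $O(\delta^2)$. We fix $C'$ large compared with $C$, and then take $\delta_0$ small.

Consider first $j=0$. With $\lambda=\Omega_{m0}^2-C'\delta\bar\Omega_{m0}^2$ and $\tau=2C\delta$, the second line of (\ref{sandwich}) is nonnegative for the upper signs. The first line is at least $[cq^2/2+(1-C\delta)\alpha k^2-\bar\Omega_{m0}^2]\langle f,\Hi f\rangle$, which is nonnegative by (\ref{gap}). Hence $E_{km0}^2\ge\lambda$. For the opposite bound take $\lambda=\Omega_{m0}^2+C'\delta\bar\Omega_{m0}^2$, $\tau=\delta$ and the trial state with $f=0$. Then $V-\lambda T<0$, so $E_{km0}^2<\lambda$.

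For $j\ge1$ we set $\tau=1$. Impose the $j$ linear conditions that $s=0$ and that $f$ is orthogonal to the first $j-1$ eigenfunctions of $\mathcal{H}$. On this subspace $\|f\|^2\ge(k^2+\beta_{mj}^2/R^2)\langle f,\Hi f\rangle$, so $V-\lambda T\ge0$ for $\lambda=(1-C'\delta)\Omega_{mj}^2$. The min-max principle gives $E_{kmj}^2\ge\lambda$. On the $(j+1)$-dimensional trial space the inequality for $\|f\|^2$ is reversed. With $\lambda=(1+C'\delta)\Omega_{mj}^2$, the first line of (\ref{sandwich}) is then negative unless $f=0$. The second is negative unless $s=0$, by (\ref{gap}) and $\lambda\ge\alpha k^2+cq^2$. Hence $E_{kmj}^2<\lambda$.

All these levels lie below the continuum, because $-\mu=2/3+O(1/R)$. This completes the proof of (\ref{main}).

For $m\ge1$ and $k\to0$, Eq.~(\ref{surf}) reduces to $m[\sigma(m^2-1)/R^3+\w^2]$, which includes the Kohn mode at $m=1$. The $m=0$ surface band has a dipolar term $\frac12\alpha R^2k^4\ln(1/x)$ at small $x$, which accounts for its upward curvature. At large $x$ this term becomes $\alpha k^2/2$, corresponding to a speed $\sqrt{3g_{dd}n_0/2M}$ in physical units.

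Only one bound $m=0$ band was seen in free space in Ref.~\cite{Pal2022}. This is a feature of narrow droplets. At small $k$, Eq.~(\ref{main}) applies to all $j\le\delta_0R/4$, so the number of bound $m=0$ bands grows at least as fast as $\sqrt n$.

\subsection{Dynamic structure factor}

An axial probe couples only to $m=0$. A stable mode contributes $(k^2F_j/2E_{k0j})\,\delta(\omega-E_{k0j})$ to the dynamic structure factor per particle, where $\delta(\cdot)$ is the Dirac function and
\begin{equation}
F_j=\frac{\langle\eta_j,1\rangle^2}{k^2\|u\|^2\,T[\eta_j]}\label{Fdef}
\end{equation}
is its share of the $f$-sum rule. This definition also makes sense for an unstable mode. We find
\begin{equation}
F_0=\frac{2I_1(x)}{xI_0(x)}+O(R^{-1/2}),\qquad F_j=\frac{4x^2}{\beta_{0j}^2(\beta_{0j}^2+x^2)}+O(R^{-1/2})\quad(j\ge1),\label{F}
\end{equation}
uniformly for $x$ in any bounded interval. In this subsection the constants may depend on $j$, $\alpha$ and that interval, and $\delta$ is of order $1/R$.

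To derive (\ref{F}), consider the span of the BdG modes $0,\dots,j$, on which $V\lesssim\delta^2T$. Equations (\ref{couple}), (\ref{fB}) and (\ref{gap}) give $R\Sb\zeta^2\lesssim\delta^3T_\sharp+\delta B$. Equation (\ref{master}) at $\lambda=0$ then gives $B\lesssim\delta^2T+\delta^3T_\sharp$. With (\ref{TGest}) we obtain, on this span,
\begin{equation}
B\lesssim\delta^2T,\qquad T_\sharp=[1+O(\delta)]T,\qquad V_0\equiv\|f\|^2+\alpha k^2G_\sharp\le V+O(\delta^3)T .
\end{equation}
The images $\eta_{i\sharp}$ of the $T$-normalized modes are thus orthonormal in $T_\sharp$ up to $O(1/R)$.

The exact eigenvectors $e_l$ of $V_0/T_\sharp$ are the modes described in Sec.~\ref{Sec:sharp}. Their eigenvalues are $\lambda_0=\alpha k^2\Lambda\Gamma$ and $\lambda_l=\Omega_{0l}^2$, with gaps of at least $c/R^2$. By (\ref{main}), $V_0[\eta_{i\sharp}]\le\lambda_i+O(R^{-3})$. Expand $\eta_{i\sharp}=\sum_lb_le_l$, and suppose that $\eta_{l\sharp}=\pm e_l+O(R^{-1/2})$ in the $T_\sharp$ norm for all $l<i$. Near-orthogonality gives $\sum_{l<i}b_l^2=O(1/R)$. The energy bound then gives $\sum_{l>i}b_l^2(\lambda_l-\lambda_i)=O(R^{-3})$, so $\sum_{l>i}b_l^2=O(1/R)$. By induction $\eta_{j\sharp}=\pm e_j+O(R^{-1/2})$.

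Our map preserves $\langle\eta,1\rangle$, and $\langle\eta_\sharp,1\rangle^2\le T_\sharp x^2/2$. Also $k^2\|u\|^2=x^2/2$ up to a relative error $O(1/R)$. We may therefore evaluate (\ref{Fdef}) on $e_j$. For the surface mode $\langle e_0,1\rangle^2=\Lambda$. For the compressional modes $1-h=k^2\Hi1$ gives
\begin{equation}
\langle e_j,1\rangle^2=\langle f,1-h\rangle^2=\frac{2x^4}{\beta_{0j}^2(\beta_{0j}^2+x^2)},
\end{equation}
and (\ref{F}) follows.

The limiting weights sum to one, by the partial fraction expansion of $I_1/I_0$. They depend only on $kR$. The lowest band loses a share $x^2/8$ at small $x$, retains one half at $x\approx3.3$, and falls off as $2/x$. The reason is that its velocity potential $I_0(k\rho)$ retreats to within $1/k$ of the surface, while the probe acts on the whole cross section. This is a quantitative form of the reshaping identified in Refs.~\cite{Pal2022,Houwman2023}.

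\subsection{Axial speed of sound and long-wavelength instability}

We begin with a statement that holds at every linear density and trap frequency for which the droplet exists. \emph{All modes with $m\ne0$ are stable. There is a unique $k^*\ge0$ such that exactly one $m=0$ mode has $E^2<0$ for $0<k<k^*$, and all modes have $E^2>0$ for $k>k^*$. In free space $k^*>0$.}

The argument uses monotonicity in $k$, as for the transverse instability of solitons \cite{Rousset2010}. Since $T>0$, the number of unstable modes is the number of negative directions of $V$. For $m\ge1$, Eq.~(\ref{Q1}) gives $V\ge k^2\|a\|^2$. For $m=0$ we have $V\ge Q_0$, and $Q_0\ge0$ on functions orthogonal to $u$ because $u$ is a constrained minimizer. So there is at most one negative direction.

The multiplier $k^2/(k^2+k_\rho^2)$ in the dipolar term, where $k_\rho$ is the transverse wave number, increases with $k$ and tends pointwise to zero as $k\to0$. Hence $\inf_aV/\|a\|^2$ is continuous and strictly increasing in $k$, tends to $\inf_aQ_0/\|a\|^2$ as $k\to0$, and is positive for large $k$. It changes sign at most once, which defines $k^*$. In free space $Q_0[w]=-\|w/\rho\|^2<0$, so the sign change does occur.

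We now return to the regime (\ref{regime}) and hold $\alpha>0$ fixed. Because (\ref{main}) is uniform as $k\to0$, it determines the squared axial speed of sound, that is, the small-$k$ value of $E_{k00}^2/k^2$:
\begin{equation}
c_z^2=-\frac{\sigma_*}{2R}+O(R^{-2}),\qquad \sigma_*=\sigma-\w^2R^3.\label{cz}
\end{equation}
By the statement above, the sign of $E_{k00}^2$ at small $k$ decides stability at all $k$. The droplet is therefore dynamically stable if $\sigma_*<-C/R$ and unstable if $\sigma_*>C/R$. In physical units the threshold is $\w^2R^3=\sigma c_0^2\xi$. The free-space instability is the Rayleigh-Plateau instability, driven by surface tension.

Suppose now that $\sigma_*$ is bounded below by a positive constant, as it is in free space. For small $x$ we have $I_0K_0=[1+O(x^2)]L(x)$, where $L(x)=\ln(2/x)-\gamma_{\rm E}$ and $\gamma_{\rm E}$ is Euler's constant. For $x^2\lesssim1/R$, Eq.~(\ref{main}) becomes
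\begin{equation}
E_{k00}^2=\frac{x^2}{2R^3}\Big\{\alpha Rx^2L(x)-\sigma_*+O(R^{-1})\big[1+\alpha Rx^2L(x)\big]\Big\}.\label{smallx}
\end{equation}
Let $x_0$ be the small root of
\begin{equation}
x_0^2\,L(x_0)=\frac{\sigma_*}{\alpha R}.\label{x0}
\end{equation}
The logarithmic derivative of $x^2L(x)$ is $2-1/L\ge1$ here. So (\ref{smallx}) changes sign between $x_0(1-C/R)$ and $x_0(1+C/R)$, and the uniqueness of $k^*$ gives
\begin{equation}
k^*=\frac{x_0}{R}\big[1+O(R^{-1})\big]\sim\sqrt{\frac{2\sigma_*}{\alpha R^3\ln R}} .\label{kstar}
\end{equation}
With $x=tx_0$, Eq.~(\ref{smallx}) reads $-E_{k00}^2=(\sigma_*x_0^2/2R^3)[t^2(1-t^2)+O(1/\ln R)]$, uniformly for $0<k<k^*$. The largest growth rate is therefore
\begin{equation}
\max_k|\mathrm{Im}\,E_{k00}|\sim\frac{\sigma_*}{2R^2\sqrt{\alpha\ln R}},\label{rate}
\end{equation}
attained at $k\sim k^*/\sqrt2$. Here $\sim$ means that the ratio tends to one as $R\to\infty$.

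In free space this gives $k^*\propto n^{-3/4}(\ln n)^{-1/2}$, the law behind the decrease of $k^*$ seen in Ref.~\cite{Pal2022}. A nondipolar jet has $k^*=1/R$ and a growth rate of order $R^{-3/2}$. The DDI thus narrows and slows the instability by a factor of order $\sqrt{\alpha R\ln R}$, but never removes it.

\subsection{Comparison with published numerical results}

The droplets of Ref.~\cite{Pal2022} are only a few healing lengths in radius. We have not evaluated the constants in (\ref{main}), so our bound gives no guarantee there. It is still instructive to insert their parameters in the formulas.

For $^{164}$Dy with $a_{dd}=130.8a_0$ and $a_s=80a_0$ we have $n_0\approx4.06\times10^3\,\mu$m$^{-3}$, $\xi\approx0.171\,\mu$m and $\alpha\approx30.9$. The linear density $n=4231.6/\mu$m corresponds to $R\approx3.37\xi$. Equation (\ref{x0}) then gives $k^*\approx0.046\,\mu$m$^{-1}$, compared with the reported value of about $0.04\,\mu$m$^{-1}$.

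For the same droplet, Eq.~(\ref{surf}) puts the $m=2,3,4$ bands at $0.21$, $0.41$ and $0.65$ as $k\to0$, and Eq.~(\ref{bulk}) puts the first compressional band at $0.71$. The continuum begins at $2/3-\sigma/R\approx0.59$. This agrees with the numerical finding that $m=3$ is the last bound band.

For $n=2.5\times10^3/\mu$m and $\w/2\pi=150\,$Hz, the condition $\sigma_*=0$ gives $a_s\approx88a_0$. The numerical value of $c_z^2$ becomes negative below about $90a_0$.

\section{Conclusions and outlook}

We have solved the low-energy BdG problem of a wide infinite dipolar droplet, with a proven bound on the error. The solution is simple because the DDI acts separately on the surface and compressional modes of a uniform cylinder. It replaces numerical diagonalization by explicit formulas for the bands, their weights, the speed of sound and the unstable interval. The dependence of the weights on the single variable $kR$ could be tested by Bragg spectroscopy of a flat-top droplet.

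Our results hold within the EGPE. The closed forms do not cover energies comparable to $|\mu|$, or traps strong enough to curve the interior density profile. We have also not treated the ends of a finite droplet. In the sharp-interface model of an isolated magnetic domain \cite{Knupfer2018,Knupfer2022}, a domain of radius $R$ has a length of order $R^{3/2}(\ln R)^{1/2}$, which is the order of $1/k^*$ in Eq.~(\ref{kstar}). This suggests that the margin by which a large finite droplet avoids the unstable interval is a numerical factor, and does not grow with atom number.

\end{document}
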